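\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The exterior homogeneous $k$-Hessian equation]
{An elementary solution of the exterior Dirichlet problem for the
homogeneous $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma and Zhang on the existence,
uniqueness, $C^{1,1}$ regularity and decay of solutions of the homogeneous
$k$-Hessian equation outside a convex, strictly $(k-1)$-convex domain. The
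solution is defined directly as an upper envelope. It is estimated by
comparison with explicit barriers and with its own images under
similarities. No approximating equation is solved, the equation is never
differentiated, and one argument covers $k<\frac n2$, $k=\frac n2$ and
$k>\frac n2$. The proof applies to all strictly star-shaped, strictly
$(k-1)$-convex domains of class $C^3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a symmetric matrix $P$, let $S_k(P)$ be the $k$-th elementary symmetric
function of its eigenvalues. The $k$-Hessian equation in a domain of $\R^n$ is
\[
S_k(D^2u)=f,\qquad 1\le k\le n .
\]
It interpolates between the Poisson equation ($k=1$) and the Monge--Amp\`ere
equation ($k=n$). This paper concerns the homogeneous case $f=0$ in the
complement of a bounded domain.

\subsection{Some known results}

\subsubsection{Bounded domains}
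For $f>0$, smooth solutions of the Dirichlet problem were obtained by
Caffarelli--Nirenberg--Spruck \cite{CNS} under a curvature condition on the
boundary, and by B.~Guan \cite{Guan} in the presence of a subsolution. For
$f\ge0$ the expected regularity is $C^{1,1}$; see
Ivochkina--Trudinger--Wang \cite{ITW} and the work of Krylov cited there.
The theory of continuous weak solutions is due to Trudinger--Wang \cite{TW}.

\subsubsection{Unbounded domains}
Exterior problems with $f=1$ were treated by Caffarelli--Li \cite{CL} and
Bao--Li--Li \cite{BLL}. For $f=0$, Ma--Zhang \cite{MZ} proved
Theorems~\ref{thm1}--\ref{thm3} below for smooth convex, strictly
$(k-1)$-convex domains. Xiao \cite{Xiao} treated star-shaped domains when
$k<\frac n2$, and Z.~Zhang \cite{Zhang} carried the scheme of \cite{MZ} over
to star-shaped domains for $2\le k<n$. These proofs solve nondegenerate
equations in large rings, estimate the solutions uniformly, and pass to the
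limit.

Recently Gao--Ma--Yu--Zhang \cite{GMYZ}, working with complex Hessian
equations, found a short way to pass from boundary to global Hessian bounds.
They differentiate the approximating equation twice along rotations and
dilations. Their argument takes the smooth approximating solutions, the
gradient estimate and the boundary Hessian estimate as input.

\subsection{Motivation}
The exterior solution is a nonlinear capacitary potential. Its level sets are
used in \cite{MZ,Xiao} to derive geometric inequalities, following the
harmonic case \cite{AM}. It is also a real analogue of the pluricomplex Green
function with pole at infinity. The latter is an upper envelope, and our aim
is to show that the same description leads directly to the full regularity
theorem. We do not revisit the geometric applications.

\subsection{Main results}
Let $n\ge2$. Throughout, $\Omega\ni0$ is a bounded $C^3$ domain in $\R^n$ with
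outer unit normal $\nu$ and second fundamental form $\II$ (positive for
balls), and $E=\R^n\setminus\overline\Omega$. We assume that $\Omega$ is
strictly star-shaped and strictly $(k-1)$-convex:
\begin{equation}\label{H}
x\cdot\nu>0,\qquad S_j(\II)>0\quad(1\le j\le k-1)\qquad\text{on }\p\Omega .
\end{equation}
The first condition is automatic if $\Omega$ is convex, so \eqref{H} includes
the domains of \cite{MZ}. We put
\[
\alpha=2-\frac nk .
\]
Solutions are understood in the sense of Definition~\ref{def}, and bounds on
$D^2u$ hold almost everywhere. Positive constants $c,C$ depend only on
$n,k,\Omega$.

\subsubsection{Case 1: $k<\frac n2$}
Here $\alpha<0$, and the problem is
\begin{equation}\label{P1}
S_k(D^2u)=0\ \text{in }E,\qquad u=-1\ \text{on }\p\Omega,\qquad
u(x)\to0\ \text{as }|x|\to\infty .
\end{equation}

\begin{theorem}\label{thm1}
If $k<\frac n2$ and \eqref{H} holds, then \eqref{P1} has exactly one
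$k$-convex solution $u$. It lies in $C^{1,1}(\overline E)$ and satisfies
\[
c|x|^{\alpha}\le -u\le C|x|^{\alpha},\qquad
c|x|^{\alpha-1}\le|Du|\le C|x|^{\alpha-1},\qquad
|D^2u|\le C|x|^{\alpha-2}.
\]
\end{theorem}

\subsubsection{Case 2: $k>\frac n2$}
Here $0<\alpha\le1$, and the problem is
\begin{equation}\label{P2}
S_k(D^2u)=0\ \text{in }E,\qquad u=1\ \text{on }\p\Omega,\qquad
u=|x|^\alpha+O(1)\ \text{as }|x|\to\infty .
\end{equation}

\begin{theorem}\label{thm2}
If $k>\frac n2$ and \eqref{H} holds, then \eqref{P2} has exactly one
$k$-convex solution $u$. It lies in $C^{1,1}(\overline E)$ and satisfies
\[
\bigl|u-|x|^{\alpha}\bigr|\le C,\qquad
c|x|^{\alpha-1}\le|Du|\le C|x|^{\alpha-1},\qquad
|D^2u|\le C|x|^{\alpha-2}.
\]
\end{theorem}

\subsubsection{Case 3: $k=\frac n2$}
Here $\alpha=0$, and the problem is
\begin{equation}\label{P3}
S_k(D^2u)=0\ \text{in }E,\qquad u=0\ \text{on }\p\Omega,\qquad
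u=\log|x|+O(1)\ \text{as }|x|\to\infty .
\end{equation}

\begin{theorem}\label{thm3}
If $k=\frac n2$ and \eqref{H} holds, then \eqref{P3} has exactly one
$k$-convex solution $u$. It lies in $C^{1,1}(\overline E)$ and satisfies
\[
\bigl|u-\log|x|\bigr|\le C,\qquad
c|x|^{-1}\le|Du|\le C|x|^{-1},\qquad
|D^2u|\le C|x|^{-2}.
\]
\end{theorem}

\subsection{The method}
We work with the largest $k$-convex function $U$ on $\R^n$ that vanishes on
$\Omega$ and grows no faster than the fundamental solution. The main step is
Lemma~\ref{layer}: in the layer of width $s$ around $\p\Omega$, the function
$U$ is within $Cs^2$ of a function whose Hessian is bounded independently of
$s$. This bounds second differences near $\p\Omega$, and the maximality of
$U$ carries the bound to all of $E$ with the correct weight.

The lemma is proved for $U$ itself, which at that stage is only known to be
Lipschitz. We therefore need neither Guan's existence theorem nor the
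Evans--Krylov theory behind it. The estimates on an artificial outer boundary
also disappear, as do the auxiliary function used in \cite{MZ} for the
gradient and the Chou--Wang \cite{CW} computation used there for the Hessian.
Existence and regularity rest on the convexity of the G\aa rding cone and on
calculus. For uniqueness we quote, as \cite{MZ} does, the comparison principle
of \cite{TW}.

Several ingredients come from earlier work. The envelope is the
Perron--Bremermann construction, and its continuity is proved by Walsh's
translation argument \cite{Walsh}. Bounding second differences of an envelope
by means of symmetries is the idea of Bedford--Taylor \cite{BT}, applied to
Green functions by B\l ocki \cite{Blocki}. The closest precedent for
Section~\ref{global} is \cite{GMYZ}, whose argument we use in
finite-difference form. The lower gradient bound is likewise a
finite-difference form of the maximum principle for $x\cdot Du$ in \cite{MZ}.
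The subsolution $\psi$ is taken from \cite{Xiao}. Step~1 in the proof of
Lemma~\ref{layer} is modeled on the tangential-normal estimates of
\cite{CNS,Guan}, and dividing by the distance function goes back to Krylov
\cite{Krylov}. The mollified barriers of Step~2 replace the double normal
estimate; we do not know an earlier source for them.

Section~\ref{prelim} collects the preliminaries. The envelope is constructed
in Section~\ref{env} and estimated in Section~\ref{est}. The three theorems
are deduced in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{$k$-convex solutions}
Let $\Gamma_k$ be the set of symmetric matrices $P$ with $S_j(P)>0$ for
$1\le j\le k$ (no condition if $k=0$). It is an open convex cone containing
the positive definite matrices, and $S_k=0$ on its boundary \cite{CNS}. In
particular $\overline\Gamma_k+\Gamma_k\subset\Gamma_k$.

Given a unit vector $e$, write $P'$ for the restriction of the quadratic form
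$P$ to $e^\perp$. Expanding principal minors in an orthonormal basis
containing $e$ gives, with $S_0=1$,
\[
S_j(P+M e\otimes e)=S_j(P)+M S_{j-1}(P').
\]
This proves the following familiar fact.

\begin{lemma}\label{rank}
If $P$ stays in a bounded set and $P'$ stays in a compact subset of
$\Gamma_{k-1}$, then $P+Me\otimes e\in\Gamma_k$ for all $M\ge M_0$, where
$M_0$ depends only on these two sets.
\end{lemma}

We use the notions of \cite{TW,MZ}.

\begin{definition}\label{def}
Let $W\subset\R^n$ be open. A function $v\in C(W)$ is \emph{$k$-convex} if,
on each open $W'\Subset W$, it is a uniform limit of $C^2$ functions with
Hessians in $\overline\Gamma_k$. It is a \emph{$k$-convex solution} of
$S_k(D^2v)=0$ if there are $k$-convex $v_m\in C^2(W)$ with $v_m\to v$ locally
uniformly and $S_k(D^2v_m)\to0$ in $L^1_{\rm loc}(W)$. Boundary values are
required to be attained continuously.
\end{definition}

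Since $\overline\Gamma_k$ is a closed convex cone, mollification shows that
$v\in C(W)$ is $k$-convex if and only if $\int vD^2\eta\in\overline\Gamma_k$
for all $0\le\eta\in C_c^\infty(W)$. Thus $k$-convexity is a local property,
it is inherited by mollifications, and it implies $\Delta v\ge0$ in the sense
of distributions.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $k$-convexity is preserved by nonnegative linear combinations,
composition with similarities, locally uniform limits and finite maxima.
\item[(b)] Let $w$ be $k$-convex in $\R^n$. Let $v\in C(\overline W)$ be
$k$-convex in $W$, with $v\le w$ on $\p W$. Then the function equal to
$\max(v,w)$ in $W$ and to $w$ elsewhere is $k$-convex in $\R^n$.
\item[(c)] Let $W$ be bounded and $v,\phi\in C(\overline W)$. Suppose that $v$
is $k$-convex, that $\phi\in C^2(W)$, and that $D^2\phi\notin\Gamma_k$ at
every point of $W$. If $v\le\phi$ on $\p W$, then $v\le\phi$ in $W$.
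\end{enumerate}
\end{lemma}

\begin{proof}
In (a) only the maximum needs comment. For $v,w\in C^2$, the Hessian of
$\frac12\bigl(v+w+\sqrt{(v-w)^2+\epsilon^2}\bigr)$ is a convex combination of
$D^2v$ and $D^2w$ plus a nonnegative matrix. Now take limits.

For (b), replace $v$ by $v-\epsilon$. The glued function then equals $w$ near
$\p W$, so it is $k$-convex by locality. Let $\epsilon\to0$.

If (c) failed, then $\tilde v+\epsilon|x|^2-\phi$ would have an interior local
maximum for some mollification $\tilde v$ of $v$ and some $\epsilon>0$. At
that point $D^2\phi\ge D^2\tilde v+2\epsilon I$, so $D^2\phi\in\Gamma_k$, a
contradiction.
\end{proof}

The next statement is the comparison principle of \cite{TW} for functions
whose Hessian measures vanish. It is used only for uniqueness.

\begin{lemma}[Trudinger--Wang]\label{TW}
Let $W$ be a bounded domain and let $v_1,v_2\in C(\overline W)$ be $k$-convex
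solutions of the homogeneous equation in $W$. If $v_1\le v_2$ on $\p W$, then
$v_1\le v_2$ in $W$.
\end{lemma}

\subsection{The subsolutions}
Suppose that $u$ solves our problem for a dilate $a\Omega$. Then $u(ax)$ (if
$\alpha\le0$) or $1+a^{-\alpha}(u(ax)-1)$ (if $\alpha>0$) solves it for
$\Omega$, with estimates of the same form. Taking $a$ large, we may therefore
assume that
\begin{equation}\label{norm}
B_1\subset\Omega,\qquad B_1(y-\nu(y))\subset\Omega\quad\text{for all }y\in\p\Omega .
\end{equation}
Fix $b>1$ with $\overline\Omega\subset B_b$, and set
$V=B_{2b}\setminus\overline\Omega$ and $d=\dist(\cdot,\Omega)$.

The fundamental solution is $G(|x|)$, where
\[
G(r)=\int_1^r t^{\alpha-1}\,dt,\qquad\text{so that}\qquad
1+\alpha G(r)=r^\alpha,\quad G(r)\le r-1\ \ (r\ge1).
\]
The Hessian of $G(|x|)$ has eigenvalues $|x|^{\alpha-2}\mu$ with
$\mu=(1,\dots,1,\alpha-1)$, and
$S_j(\mu)=n\binom{n-1}{j-1}\bigl(\frac1j-\frac1k\bigr)$. So $S_k(\mu)=0$, and
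any increase of the last entry makes $S_1,\dots,S_k$ positive. Hence this
Hessian lies in $\p\Gamma_k$ for $x\neq0$.

We measure growth at infinity by
\[
\ell(v)=\limsup_{|x|\to\infty}\frac{v(x)}{G(|x|)},\qquad\text{and we put}\qquad
\gamma=\max(\alpha,0)\in[0,1].
\]
Note that $G(\infty)=\infty$ if $\alpha\ge0$, and $G(\infty)=-1/\alpha>0$ if
$\alpha<0$. If $g$ is a similarity of ratio $a$, then
$G(|gx|)/G(|x|)\to a^\gamma$ as $|x|\to\infty$, and so
\begin{equation}\label{growth}
\ell(v\circ g)=a^\gamma\,\ell(v).
\end{equation}

By \eqref{H}, $\Omega=\{\rho<1\}$ for a function $\rho$ that is homogeneous of
degree one, and positive and $C^3$ away from $0$.

\begin{lemma}\label{psi}
There are $N\ge1$ and $\tau,\sigma>0$ such that $\psi=\tau(\rho^N-1)$
satisfies, on $\overline V$,
\[
D^2\psi-2\sigma I\in\Gamma_k,\qquad cd\le\tau(\rho-1)\le\psi\le G(2).
\]
\end{lemma}

\begin{proof}
On $\p\Omega$ we have
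$D^2(\rho^N)=N\bigl(D^2\rho+(N-1)|D\rho|^2\nu\otimes\nu\bigr)$, and $D^2\rho$
restricts to $|D\rho|\,\II$ on $\nu^\perp$. By Lemma~\ref{rank},
$D^2(\rho^N)\in\Gamma_k$ on $\p\Omega$ for large $N$. By homogeneity the same
holds in $\R^n\setminus\{0\}$. Now choose $\tau$ small, and then $\sigma$
small. Finally $d\le|x-x/\rho|\le b(\rho-1)$ on $\overline E$, because
$x/\rho\in\p\Omega$.
\end{proof}

\section{The extremal function}\label{env}

Define
\[
\cS=\{v\in C(\R^n): v\text{ is $k$-convex},\ v\le0\text{ on }\overline\Omega,\
\ell(v)\le1\},\qquad U=\sup_{v\in\cS}v .
\]

\begin{lemma}\label{U}
The function $U$ is $1$-Lipschitz and belongs to $\cS$. Moreover
$0\le U\le d$ in $\R^n$, and $U\le G(|x|)$ in $\overline E$.
\end{lemma}

\begin{proof}
We have $U\ge0$ because $0\in\cS$. Let $v\in\cS$, $B_1(z)\subset\Omega$ and
$\epsilon>0$. Then $v\le(1+\epsilon)G(|x-z|)$ on $\p B_1(z)$, and also on
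$\p B_R(z)$ for all large $R$. By Lemma~\ref{basic}(c), $v(x)\le G(|x-z|)$
whenever $|x-z|\ge1$. The choice $z=0$ gives $U\le G(|x|)$ in $\overline E$.
If $x\in E$ and $y\in\p\Omega$ is a nearest point, the choice $z=y-\nu(y)$
gives $v(x)\le G(1+d(x))\le d(x)$. Thus $U\le d$.

It follows that $v(\cdot+z)-|z|\in\cS$ for all $v\in\cS$ and $z\in\R^n$. Hence
$U(x+z)\le U(x)+|z|$. Since $U$ is continuous and $\cS$ is closed under
maxima, a finite covering argument shows that $U$ is a uniform limit of
members of $\cS$ on each compact set. So $U$ is $k$-convex, and $U\in\cS$.
\end{proof}

The weight in all our estimates is
\[
h=1+\alpha U .
\]

\begin{lemma}[Comparison]\label{comp}
Let $W\subset E$ be open, and let $v\in C(\overline W)$ be $k$-convex in $W$.
Let $m\in\R$ satisfy $1+\alpha m>0$. Assume either that $W$ is bounded, or
that $\R^n\setminus W$ is bounded and $\ell(v)\le1+\gamma m$. If $v\le U+mh$
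on $\p W$, then $v\le U+mh$ in $W$.
\end{lemma}

\begin{proof}
Put $\tilde v=(v-m)/(1+\alpha m)$. The inequality $v\le U+mh$ is equivalent to
$\tilde v\le U$. If $W$ is unbounded, then $\ell(\tilde v)\le1$. For
$\alpha\ge0$ this is because $G(\infty)=\infty$. For $\alpha<0$ it is because
the increasing map $r\mapsto(r-m)/(1+\alpha m)$ fixes $G(\infty)=-1/\alpha$.
By Lemma~\ref{basic}(b), the function equal to $\max(\tilde v,U)$ in $W$ and
to $U$ elsewhere belongs to $\cS$. Hence $\tilde v\le U$.
\end{proof}

\section{Estimates for the extremal function}\label{est}

This section proves the following.

\begin{theorem}\label{main}
We have $U\in C^{1,1}(\overline E)$, and in $\overline E$
\begin{gather}
\max\{G(|x|/b),\,G(|x|)-G(b)\}\le U\le G(|x|),\label{c0}\\
c|x|^\alpha\le x\cdot DU\le|x|\,|DU|\le C|x|^\alpha,\label{c1}\\
|D^2U|\le C|x|^{\alpha-2}.\label{c2}
\end{gather}
\end{theorem}

\subsection{$C^0$ estimates}
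The two functions on the left of \eqref{c0} are $k$-convex away from $0$, are
nonpositive for $|x|\le b$, and have $\ell\le1$. So \eqref{c0} follows from
Lemma~\ref{U} and from Lemma~\ref{comp} with $W=\{|x|>b\}$ and $m=0$. In
particular $h$ lies between $|x|^\alpha$ and $(|x|/b)^\alpha$, so that
\begin{equation}\label{h}
c|x|^\alpha\le h\le C|x|^\alpha\quad\text{in }\overline E .
\end{equation}
Also $U\ge G(2)\ge\psi$ on $\p B_{2b}$, and $U=\psi=0$ on $\p\Omega$. Another
application of Lemma~\ref{comp} gives
\begin{equation}\label{lin}
cd\le\psi\le U\le d\quad\text{in }\overline V .
\end{equation}

\subsection{Gradient estimates}\label{grad}
Here we prove \eqref{c1} at the points of $E$ where $U$ is differentiable. It
will hold throughout $\overline E$ once we know that $U\in C^1(\overline E)$.

\subsubsection{Upper bound}
Let $x_0\in E$ and $z\in\R^n$, and suppose that $t=|z|/|x_0|>0$ is small.
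Split $\R^n=\mathbb C\times\R^{n-2}$ orthogonally so that
$x_0,z\in\mathbb C$. Put $\zeta=z/x_0$ and define
\[
g_\pm(x',x'')=\bigl((1\pm\zeta)x',\,|1\pm\zeta|\,x''\bigr).
\]
These are similarities with ratios $a_\pm=|1\pm\zeta|$. Since $|\zeta|=t$ and
$a_+^2+a_-^2=2(1+t^2)$, we have $0\le a_++a_--2\le t^2$. Therefore
\begin{equation}\label{g}
g_\pm x_0=x_0\pm z,\qquad |g_\pm x-x|\le t|x|,\qquad
|g_+x+g_-x-2x|\le t^2|x| .
\end{equation}

On $\p\Omega$ we have $U\circ g_+\le bt=U+bt\,h$. By \eqref{growth},
$\ell(U\circ g_+)\le(1+t)^\gamma\le1+\gamma bt$. Lemma~\ref{comp} with $W=E$
and $m=bt$ gives, at $x_0$,
\[
U(x_0+z)-U(x_0)\le b\,h(x_0)\,|z|/|x_0| .
\]
Thus $|x||DU|\le bh\le C|x|^\alpha$.

\subsubsection{Positive lower bound}
For small $t>0$, let $v(x)=U((1-t)x)$ and $W=\{\rho>(1-t)^{-1}\}$. On
$\p W\subset V$ we have $v=0$, $U\ge\psi\ge\tau t$ and $h\le C$. So
$v\le U-cth$ on $\p W$ for some $c\in(0,1]$. Also
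$\ell(v)\le(1-t)^\gamma\le1-\gamma ct$. Lemma~\ref{comp} with $m=-ct$ gives
\[
U(x)-U((1-t)x)\ge c\,t\,h(x)\quad\text{in }W .
\]
Letting $t\to0$ we get $x\cdot DU\ge ch$. With \eqref{h}, this completes the
proof of \eqref{c1}.

\subsection{Second order estimates}
Write $E_s=\{0<d<s\}$. The boundary estimate takes the following form.

\begin{lemma}\label{layer}
For every sufficiently small $s>0$ there is $\phi\in C^2(\overline{E_s})$ with
\[
|U-\phi|\le Cs^2,\qquad |D\phi|+|D^2\phi|\le C\qquad\text{in }E_s ,
\]
where $C$ does not depend on $s$.
\end{lemma}

We first show that it implies \eqref{c2}, and then prove it.

\subsubsection{From the boundary layer to the whole exterior}\label{global}
Let $x_0,z,t,g_\pm$ be as in Section~\ref{grad}, and put
\[
v=\tfrac12\,(U\circ g_++U\circ g_-),\qquad W=\{d>2bt\},\qquad s=4bt .
\]
Then $v$ is $k$-convex. If $x\in\p W$, then $|x|<2b$, so $g_\pm x$ lie in the
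ball $B_{2bt}(x)\subset E_s$. Taylor's formula for $\phi$ in this ball,
Lemma~\ref{layer} and \eqref{g} give
\[
v(x)-U(x)\le\tfrac12D\phi(x)\cdot(g_+x+g_-x-2x)+Ct^2\le Ct^2 .
\]
By \eqref{h}, $v\le U+C_0t^2h$ on $\p W$ for some $C_0\ge1$. By \eqref{growth}
and the concavity of $r^{\gamma/2}$,
\[
\ell(v)\le\tfrac12(a_+^\gamma+a_-^\gamma)\le(1+t^2)^{\gamma/2}
\le1+\gamma C_0t^2 .
\]
Apply Lemma~\ref{comp} with $m=C_0t^2$ and evaluate at $x_0$. Whenever $t$ is
small and $d(x_0)>2bt$, we obtain
\[
U(x_0+z)+U(x_0-z)-2U(x_0)\le 2C_0t^2h(x_0)\le C|x_0|^{\alpha-2}|z|^2 .
\]

Divide by $|z|^2$ and let $z\to0$ in a fixed direction. For every unit vector
$\xi$ we get $U_{\xi\xi}\le C|x|^{\alpha-2}$ in $E$, in the sense of
distributions. Since $\Delta U\ge0$, also
$U_{\xi\xi}\ge-(n-1)C|x|^{\alpha-2}$. Hence $D^2U$ is a bounded function
satisfying \eqref{c2}. As $\p\Omega$ is compact and $C^3$, it follows that
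$U\in C^{1,1}(\overline E)$.

\subsubsection{Proof of Lemma~\ref{layer}}
Fix $s_0\in(0,1)$ such that, in the tube $T=\{\dist(\cdot,\p\Omega)\le s_0\}$,
the signed distance to $\p\Omega$ is $C^3$ and the nearest point projection
$\pi$ onto $\p\Omega$ is $C^2$. Let $\tilde d\in C^3(\R^n)$ agree in $T$ with
the signed distance, taken positive in $E$. For $0<s<s_0$ define
\[
q(y)=\frac{U(y+s\nu(y))}{s},\qquad y\in\p\Omega .
\]
By \eqref{lin}, $c\le q\le1$.

\medskip
\noindent\emph{Step 1: $q$ is Lipschitz, uniformly in $s$.}
Since $q$ is bounded, it suffices to consider $y,y'\in\p\Omega$ with
$\delta=|y-y'|$ small. Choose a rotation $Q$ with $Q\nu(y)=\nu(y')$ and
$|Q-I|\le C\delta$, and let $gx=y'+Q(x-y)$. Then $|gx-x|\le C\delta$ on
$\overline B_{2b}$. The function $\tilde d\circ g-\tilde d$ vanishes at $y$
together with its gradient, and its Hessian is $O(\delta)$ on $B_{2b}$. Hence
\[
U\circ g\le|\tilde d\circ g|\le C\delta|x-y|^2\quad\text{on }\p\Omega .
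\]
By Lemma~\ref{psi}, the function
\[
v=U\circ g+C_1\delta\,\bigl(\psi-\sigma|x-y|^2\bigr)
\]
is $k$-convex in $V$. For $C_1$ large, $v\le0$ on $\p\Omega$. On $\p B_{2b}$
we have $U\circ g\le U+C\delta$ and $\psi\le G(2)\le U$, so
$v\le(1+C_2\delta)U$ there. Lemma~\ref{comp}, applied to $v/(1+C_2\delta)$
with $m=0$, gives $v\le(1+C_2\delta)U$ in $V$. At $x=y+s\nu(y)$ we have
$gx=y'+s\nu(y')$ and $\psi(x)\ge0$. Dividing by $s$, we find
\[
q(y')\le(1+C_2\delta)\,q(y)+C_1\sigma\delta s\le q(y)+C|y-y'| .
\]

\medskip
\noindent\emph{Step 2: barriers in the layer.}
Let $K,M\ge1$ be constants to be chosen, and let $s<s_0/(2KM)$. Until $K$ and
$M$ are fixed, all other constants are independent of $K$, $M$ and $s$. Let
$p$ be the standard mollification of $q\circ\pi$ at scale $Ks$. By Step~1, on
$\overline{E_s}$,
\begin{equation}\label{p}
c\le p\le1,\qquad |p-q\circ\pi|\le CKs,\qquad |Dp|\le C,\qquad
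|D^2p|\le\frac C{Ks}.
\end{equation}
Define
\[
\phi=p\,d,\qquad \phi_\pm=\phi\pm Md\,(2s-d).
\]
By \eqref{p}, $|D\phi|+|D^2\phi|\le C$ in $E_s$. With $e=Dd=\nu\circ\pi$ we
have $D^2\phi_\pm=P_\pm\mp2M\,e\otimes e$, where
\[
P_\pm=\bigl(p\pm2M(s-d)\bigr)D^2d+Dp\otimes e+e\otimes Dp+d\,D^2p .
\]
The two middle terms vanish on $e^\perp$, and $D^2d$ restricts there to
$\II\circ\pi+O(s)$. Since $Ms\le1/K$, \eqref{p} yields
\[
|P_\pm|\le C,\qquad |P_\pm'-p\,\II\circ\pi|\le C/K .
\]
By \eqref{H} and $c\le p\le1$, the forms $p\,\II\circ\pi$ lie in a fixed
compact subset of $\Gamma_{k-1}$. Fix $K$ so large that the same is true of
$P_-'$. Using Lemma~\ref{rank} and \eqref{p}, now fix $M$ so large that in
$\overline{E_s}$
\[
D^2\phi_-\in\Gamma_k,\qquad \Delta\phi_+<0,\qquad |p-q\circ\pi|\le Ms .
\]

On $\p\Omega$ we have $\phi_\pm=U=0$. On $\{d=s\}$ we have
$\phi_\pm=sp\pm Ms^2$ and $U=s\,q\circ\pi$. So $\phi_-\le U\le\phi_+$ on
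$\p E_s$. Lemma~\ref{comp} gives $\phi_-\le U$ in $E_s$, and
Lemma~\ref{basic}(c) gives $U\le\phi_+$ in $E_s$. Therefore
\[
|U-\phi|\le Md(2s-d)\le Ms^2 .
\]
This proves Lemma~\ref{layer}, and with it Theorem~\ref{main}. \qed

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{proofs}

\subsection{Uniqueness}
Take two solutions of the same problem and subtract their common boundary
value. The resulting solutions $v_1,v_2$ vanish on $\p\Omega$. In each of the
three cases they are positive near infinity, and $v_1/v_2\to1$. For $a>1$ we
therefore have $v_1\le av_2$ on $\p(B_R\setminus\overline\Omega)$ for all
large $R$. Lemma~\ref{TW} gives $v_1\le av_2$ in $E$. Let $a\to1$, and then
exchange $v_1$ and $v_2$.

\subsection{Existence and $C^{1,1}$ estimates}
We check that $U$ solves the equation. The mollifications $U_m$ of $U$ are
smooth and $k$-convex in $\R^n$, and they converge uniformly to $U$. By
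Theorem~\ref{main}, $D^2U_m\to D^2U$ almost everywhere and locally boundedly
in $E$. In particular $D^2U\in\overline\Gamma_k$ almost everywhere.

By Rademacher's theorem applied to $DU$, the function $U$ has a second order
Taylor polynomial $\Pi$ at almost every $x_0\in E$. Suppose that
$D^2\Pi\in\Gamma_k$. For small $\epsilon>0$ the polynomial
\[
\Pi+\epsilon\bigl(\tfrac12r^2-|x-x_0|^2\bigr)
\]
is $k$-convex. For small $r$ it lies below $U$ on $\p B_r(x_0)$, but it
exceeds $U$ at $x_0$. This contradicts Lemma~\ref{comp}. Hence
$D^2U\in\p\Gamma_k$, and so $S_k(D^2U)=0$, almost everywhere in $E$. By
dominated convergence, $S_k(D^2U_m)\to0$ in $L^1_{\rm loc}(E)$. Thus $U$ is a
$k$-convex solution.

Finally, set
\[
u=\begin{cases}
-h=|\alpha|U-1,& k<\frac n2,\\
\phantom{-}h=\alpha U+1,& k>\frac n2,\\
\phantom{-}U,& k=\frac n2 .
\end{cases}
\]
In each case $u$ is a positive multiple of $U$ plus a constant. So it is a
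$k$-convex solution in $C^{1,1}(\overline E)$, and it has the required
boundary value. The bounds for $Du$ and $D^2u$ follow from \eqref{c1} and
\eqref{c2}. For $k<\frac n2$, the bound for $u$ is \eqref{h}. For
$k\ge\frac n2$ it follows from $0\le G(|x|)-U\le G(b)$, which is part of
\eqref{c0}. These bounds include the prescribed behavior at infinity. \qed

\end{document}
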